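\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathscr E}
\newcommand{\V}{\mathscr V}
\newcommand{\I}{\mathscr I}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{Flocking models with large non-convex interactions:\\ ideal flows in a freely rotating domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the strong interaction limit of a kinetic attraction-repulsion model. The kernel has a Riesz singularity at the origin and an essentially arbitrary smooth profile elsewhere. We show that any local minimizer of the interaction energy which has a regular boundary, and is isolated up to rigid motions, gives rise to a hydrodynamic limit. Neither convexity of the energy nor non-degeneracy of its Hessian is needed. The limit is the lake equation in a massless rigid domain, which translates and rotates so that the pressure exerts no force and no torque. We construct smooth solutions of this system and derive it from the Vlasov equation and, for Coulomb or stronger repulsion, from Newton's equations. The proof compares the density with the equilibrium measure of the smooth field that the density itself generates. We also exhibit isotropic kernels with rotating flocks, and a rough kernel with a unique minimizer for which the convergence fails.
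\end{abstract}

{\small\noindent{\bf Math.~Subject Classification.} 35Q83, 35Q31, 35Q92, 35R35.}

\section{Introduction}

{\bf The mesoscopic model.}
We study the Vlasov equation
\begin{equation}\label{VP}
\pa_tf_\eps+v\cdot\na_xf_\eps-\eps^{-1}\na_x(W*\rho_\eps)\cdot\na_vf_\eps=\lambda\na_v\cdot\big((v-u_{ext})f_\eps\big),\qquad \rho_\eps=\int f_\eps\ud v,
\end{equation}
for a probability distribution $f_\eps(t)$ on $\R^N\times\R^N$, and the underlying system of $n$ individuals
\begin{equation}\label{Newton}
\dot x_i=v_i,\qquad \dot v_i=-\frac1{\eps n}\sum_{j\ne i}\na W(x_i-x_j)+\lambda\big(u_{ext}(t,x_i)-v_i\big).
\end{equation}
The kernel $W$ is repulsive at short range, and $u_{ext}$ is a given ambient velocity. As $\eps\to0$, suitably prepared populations are confined to the minimizers of
\[
\E[\rho]=\iint W(x-y)\ud\rho(x)\ud\rho(y).
\]
The problem is to determine how they move under this constraint.

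\medskip\noindent{\bf Hydrodynamic regime.}
For Coulomb forces on the torus, Brenier \cite{Br} obtained the incompressible Euler equations by the modulated energy method. With an external confinement the limit is the lake equation \cite{BCGM}. The corresponding limits of \eqref{Newton} are due to Han-Kwan and Iacobelli \cite{HKI} and to Rosenzweig and Serfaty \cite{RS2}. They rest on commutator estimates for Riesz kernels \cite{Se,RS1}.

Goudon and Mellet \cite{GM} introduced the problem in which the confinement is produced by the population itself. They identify the limit density whenever the minimizer is unique up to translation. To identify the velocity they need much more. The attraction must be quadratic, up to a perturbation whose Fourier transform is controlled from below by that of the repulsion. They also assume an inequality on the potential of the minimizer, and the existence of a strong solution of the limit system. More general kernels and the particle system are left open there.

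\medskip\noindent{\bf Minimizers of the interaction energy.}
In all these works the energy is convex once the center of mass is fixed, and the excess energy controls the squared distance to the minimizer in a negative Sobolev norm. This coercivity is what absorbs the factor $\eps^{-1}$ in the force. A smooth change of $W$, which would be harmless for $\eps=1$, may destroy it. A related non-degeneracy condition appears in the classical theory of strong constraining forces \cite{RU,Eb}; see \cite{DG} for continuum models and \cite{Bu} for degenerate potentials in finite dimension.

For general kernels the Hessian of $\E$ may be degenerate. Moreover, the minimizer may be less symmetric than $W$, so that its orientation becomes an unknown.

\medskip\noindent{\bf The asymptotic model: informal statements.}
Let $W$ be smooth except for a singularity $-|x|^p/p$ at the origin, with $-N<p<4-N$. Let $\rho_0$ be a local minimizer with a regular boundary, isolated up to the group $G$ of rigid motions that preserve the interaction. We prove the following.
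\begin{itemize}
\item[a)] Well-prepared solutions of \eqref{VP} converge to $\rho\,\delta(v-\V)$, where
\begin{equation}\label{lim}
\begin{cases}
\rho(t)=g(t)_\#\rho_0,\quad g(t)\in G,\qquad \pa_t\rho+\dv(\rho\V)=0&\text{in }\R^N,\\
\pa_t\V+\V\cdot\na\V+\na P=\lambda(u_{ext}-\V)&\text{on }\operatorname{supp}\rho(t),\\
\int K\cdot\na P\ud\rho=0&\text{for every generator $K$ of $G$.}
\end{cases}
\end{equation}
For radial $W$, the last line reads $\int\na P\ud\rho=0$ and $\int x\wedge\na P\ud\rho=0$.
\item[b)] The same holds for \eqref{Newton} when $W$ is a Riesz kernel with $p\le2-N$ plus a smooth function. The scaling is that of \cite{RS2}, up to a logarithm when $p=0$.
\item[c)] System \eqref{lim} has local smooth solutions in every dimension $N\ge2$, although $\rho_0$ vanishes or blows up at the boundary when $p\neq 2-N$.
\end{itemize}
Thus, for regular minimizers, the qualitative uniqueness assumption that determines the density in \cite{GM} also determines the flow. In contrast with \cite{GM}, the motion of the support is in general coupled to the internal flow.

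\medskip\noindent{\bf The frozen field.}
We split $W=W_r+w$, with $W_r$ coercive and $w$ smooth. Given a density $\nu$ close to $\rho_0$, we freeze the field $\psi\simeq w*\nu$. We then compare $\nu$ with the equilibrium measure $\rho_\psi$ of $W_r$ in the external potential $\psi$. The excess energy need not control $\|\nu-\rho_0\|^2$, but it always controls $\|\nu-\rho_\psi\|^2$: otherwise, moving $\nu$ towards $\rho_\psi$ would bring the energy below its minimum. The argument is modeled on the descent estimate for proximal methods in optimization \cite{FuMi}. We then modulate the energy with a velocity field that preserves $\rho_\psi$, and so depends on the solution itself.

This requires $\rho_\psi$ and its free boundary to depend smoothly on $\psi$. In the Coulomb case such results go back to Schaeffer \cite{Sc}, who used the Nash--Moser theorem; see also \cite{SS}. We prove the statement we need for all $-N<p<4-N$, using the transmission calculus of H\"ormander and Grubb \cite{Gr}.

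\medskip\noindent{\bf Outline of the paper.}
Section~\ref{S2} contains the assumptions and the theorems. Section~\ref{S3} deals with system \eqref{lim}. Section~\ref{S4} constructs $\rho_\psi$ and proves the key bound on the force. The convergence is proved in Section~\ref{S5}. Examples and a counterexample are given in the Appendix.

\section{Preliminaries and Main Results}\label{S2}

\subsection{Notations and Main Assumptions}
Throughout, $N\ge2$, $\lambda\ge0$, and $u_{ext}$ is smooth and bounded with all its derivatives. We fix $s\in(0,2)$ and set $p=2s-N$. Let $E_s(x)=-c_s|x|^p/p$, or $-c_s\log|x|$ if $p=0$, with $c_s>0$ such that $\widehat E_s=|\xi|^{-2s}$ for $\xi\ne0$. We write $\|\cdot\|_*$ for the bounded Lipschitz norm of measures and $\mathcal W_2$ for the quadratic Wasserstein distance. The images of a measure and of a vector field by a diffeomorphism $S$ are denoted $S_\#\rho$ and $S_*Y$.
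\begin{itemize}
\item[({\bf A1})] $W=aE_s+W_1$, where $a,W_1\in C^\infty(\R^N)$ are even and $a(0)>0$. Moreover, $W$ is bounded below and $|\na W|\le C(1+|W|)$ for $|x|\ge1$.
\end{itemize}
There is no sign or size condition on $\widehat W_1$, and $W$ may be bounded or grow exponentially at infinity. The factor $a$ allows for Yukawa singularities, as in the quasi-Morse potentials of \cite{CMP}. Adding a constant, we assume $W\ge0$.

Let $G$ be the group of maps $x\mapsto X+Ox$ with $O$ orthogonal and $W\circ O=W$. Its Lie algebra $\mathfrak g$ is viewed as a space of affine vector fields.

Let $\Omega_0$ be a smooth bounded open set, not necessarily connected, with boundary $\Gamma$. Let $d$ be a smooth function, positive in $\Omega_0$ and equal to the signed distance to $\Gamma$ near $\Gamma$. Set $d_+^{1-s}=d^{1-s}\mathbf 1_{\Omega_0}$. We consider a probability measure $\rho_0$, with energy $\E_0=\E[\rho_0]$ and potential $\Phi_0=W*\rho_0$, such that:
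\begin{itemize}
\item[({\bf A2})] $\rho_0=r_0d_+^{1-s}$ with $r_0$ smooth and positive on $\overline{\Omega_0}$. Moreover, $\Phi_0=\E_0$ in $\Omega_0$, and $\Phi_0\ge\E_0+c\min\{1,\dist(\cdot,\Omega_0)\}^{1+s}$ for some $c>0$.
\item[({\bf A3})] There is $\delta_0>0$ such that $\E[\nu]\ge\E_0$ for every probability measure $\nu$ with $\|\nu-\rho_0\|_*\le\delta_0$, with equality only if $\nu=g_\#\rho_0$ for some $g\in G$.
\end{itemize}
Assumption (A2) describes the usual behavior at a regular free boundary. Assumption (A3) holds in particular for a global minimizer that is unique up to $G$. It gives no quantitative information on the growth of $\E$.

\subsection{Energy Functional for the Vlasov Equation}
For $Y\in\mathfrak g+C_c^\infty(\R^N;\R^N)$ and $\rho$ of finite energy, we set
\[
\I[Y,\rho]=\frac12\iint_{x\neq y}\big(Y(x)-Y(y)\big)\cdot\na W(x-y)\ud\rho(x)\ud\rho(y).
\]
This is the symmetrized form of $\int Y\cdot\na(W*\rho)\ud\rho$. The integrand vanishes for $Y\in\mathfrak g$, and the integral converges absolutely by (A1).

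By a \emph{solution} of \eqref{VP} we mean a narrowly continuous curve $f_\eps(t)$ of probability measures, with locally bounded second moments and energy, that has the following three properties. It satisfies the continuity equation $\pa_t\rho_\eps+\dv\int vf_\eps\ud v=0$. It satisfies the momentum equation
\[
\frac{\ud}{\ud t}\iint Y\cdot v\ud f_\eps=\iint\big[v\cdot(\pa_t+v\cdot\na)Y+\lambda Y\cdot(u_{ext}-v)\big]\ud f_\eps-\frac1\eps\I[Y,\rho_\eps]
\]
for fields $Y$ as above that are $C^1$ in time. Finally, it satisfies the energy inequality
\begin{equation}\label{energy}
\Big[\frac12\iint|v|^2\ud f_\eps+\frac{\E[\rho_\eps]}{2\eps}\Big]_0^t\le\lambda\int_0^t\!\!\iint v\cdot(u_{ext}-v)\ud f_\eps\ud t'.
\end{equation}
These are the balance laws used in \cite{GM}, to which we refer for the Cauchy problem at fixed $\eps$. Together they give
\begin{equation}\label{rel}
\Big[\frac12\iint|v-Y|^2\ud f_\eps+\frac{\E[\rho_\eps]}{2\eps}\Big]_0^t
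\le\int_0^t\Big(\frac{\I[Y,\rho_\eps]}\eps-\iint(v-Y)\cdot\big[(\pa_t+v\cdot\na)Y+\lambda(v-u_{ext})\big]\ud f_\eps\Big)\ud t'.
\end{equation}

When $s\le1$, solutions of \eqref{Newton} issued from distinct positions are global, since the energy prevents collisions. For the empirical measure $f_\eps=\frac1n\sum\delta_{(x_i,v_i)}$ we always remove the diagonal from $\E$. Then \eqref{energy} and \eqref{rel} hold with equality.

\subsection{Limit $\eps\to0$: Main Theorems}
Let $\mathcal T_0$ be the space of fields $U\in C^\infty(\overline{\Omega_0};\R^N)$ with $\dv(\rho_0U)=0$ in $\R^N$. The admissible velocities form the space $\mathcal T=\mathcal T_0+\mathfrak g$. A solution of \eqref{lim} is called \emph{smooth} if $g$ is smooth and $\V,P$ are smooth up to the boundary of $g(t)\Omega_0$.

\begin{theo}\label{th0}
Assume (A1)--(A2). For every $g^{\rm init}\in G$ and $u^{\rm init}\in\mathcal T$, system \eqref{lim} has a smooth solution on some interval $[0,T]$ with $g(0)=g^{\rm init}$ and $\V(0)=g^{\rm init}_*u^{\rm init}$. The pair $(\rho,\V)$ is unique.
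\end{theo}

Given a smooth solution, we set $f=\rho\,\delta(v-\V)$ and
\[
\mathscr D_\eps(t)=\mathcal W_2\big(f_\eps(t),f(t)\big)^2+\frac{|\E[\rho_\eps(t)]-\E_0|}\eps .
\]
Our main result is the following.

\begin{theo}\label{th1}
Assume (A1)--(A3), and consider a smooth solution of \eqref{lim} on any interval $[0,T]$. If $f_\eps$ are solutions of \eqref{VP} on $[0,T]$ with $\mathscr D_\eps(0)\to0$ as $\eps\to0$, then
\[
\lim_{\eps\to0}\ \sup_{0\le t\le T}\mathscr D_\eps(t)=0.
\]
\end{theo}

\begin{theo}\label{th2}
Assume in addition that $s\le1$ and $a\equiv1$. Let $\delta_n=n^{-2s/N}$ if $p<0$, and $\delta_n=n^{-1}\log n$ if $p=0$. Then Theorem~\ref{th1} holds for the empirical measures of \eqref{Newton}, in any regime where $\eps\to0$ and $\delta_n/\eps\to0$.
\end{theo}

The next statement shows that the assumptions are met in new situations, and that some regularity of $W$ is necessary.

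\begin{proposition}\label{ex}
\begin{itemize}
\item[(i)] Let $W=E_1+w$ satisfy (A1) and tend to $+\infty$ at infinity, with $w$ smooth, radial, and $\Delta w>0$ for $x\ne0$. If the global minimizer is unique up to translation, it satisfies (A2)--(A3). This is the case for $w=|x|^4$.
\item[(ii)] For all $N\ge2$ and $s\in(0,2)$, there is a radial kernel satisfying (A1) with $a\equiv1$ whose global minimizer satisfies (A2)--(A3) and is not radial about any point.
\item[(iii)] Let $N=2$ and $\lambda=0$. There is a bounded, even, positive definite function $w\in\bigcap_{\alpha<1}C^{1,\alpha}$ such that the minimizer for $W=E_1+|x|^2/4\pi+w$ satisfies (A2)--(A3), while the conclusion of Theorem~\ref{th1} fails for every $T>0$.
\end{itemize}
\end{proposition}

Our theorems do not cover minimizers carried by lower dimensional sets, singular free boundaries, or continuous families of non-congruent minimizers. They also require more smoothness of $W_1$ and $u_{ext}$ than \cite{GM}. In particular, an attraction $|x|^q$ is allowed only if $q$ or $q-p$ is a positive even integer.

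\section{The Asymptotic System}\label{S3}

\subsection{Formulation in a Fixed Domain}
System \eqref{lim} is d'Alembert's principle for the constraint $\rho\in G_\#\rho_0$. In the frame of the flock, the velocity lies in $\mathcal T$ and the reaction force is orthogonal to $\mathcal T$ in $L^2(\rho_0)$. Orthogonality to $\mathcal T_0$ makes this force a gradient, and orthogonality to $\mathfrak g$ is the last line of \eqref{lim}.

To be precise, set $K=g^{-1}\dot g\in\mathfrak g$, $u=g^{-1}_*\V$, $U=u-K$ and $\overline P=P\circ g$. Then \eqref{lim} becomes
\begin{equation}\label{body}
\pa_tu+U\cdot\na u+u\cdot\na K+\na\overline P=\lambda(g^{-1}_*u_{ext}-u)\ \text{ in }\Omega_0,\qquad U\in\mathcal T_0,\qquad\na\overline P\perp\mathcal T .
\end{equation}
The stabilizer $G_0$ of $\rho_0$ has Lie algebra $\mathfrak g\cap\mathcal T_0$. Let $\mathfrak m$ be its $L^2(\rho_0)$-orthogonal complement in $\mathfrak g$. This space is invariant under $G_0$, and $\mathcal T=\mathcal T_0\oplus\mathfrak m$. We may replace $g$ by $gg_0$, where $g_0(t)\in G_0$ and $-\dot g_0g_0^{-1}$ is the component of $K$ in $\mathfrak g\cap\mathcal T_0$. This does not change $(\rho,\V)$, and it ensures $K\in\mathfrak m$. Then $K$ and $U$ are linear functions of $u$, and $|K|\le C\|u\|_{L^2(\rho_0)}$.

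For instance, if $\lambda=0$ and $W$ is radial, a uniform rotation in a principal plane of inertia of $\rho_0$ solves \eqref{lim} for all times. For the kernels of Proposition~\ref{ex}(ii), the support of this solution does not move by translation.

\subsection{Strong Solutions: Proof of Theorem \ref{th0}}
For the degenerate lake equation in a fixed planar domain, see \cite{BM}. Here we adapt the classical approach to the Euler equations through the pressure \cite{Te}. Write $\|\cdot\|_k$ for the norm of $C^{k,1/2}(\overline{\Omega_0})$.

We use the Schauder estimate for weights $d^{\sigma}$, $\sigma>-1$, of \cite[Theorem~1.1 and Corollary~1.3]{AFV}, applied to time-independent functions. Combined with the weighted Poincar\'e inequality, it gives the following statement. If $P\in H^1(\rho_0)$ satisfies $\int\na P\cdot\na\phi\ud\rho_0=\int(F\cdot\na\phi+h\phi)\ud\rho_0$ for all $\phi\in C^\infty(\overline{\Omega_0})$, then
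\begin{equation}\label{schauder}
\|\na P\|_k\le C_k\big(\|F\|_k+\|h\|_{k-1}\big),\qquad k\ge1.
\end{equation}
Hence the $L^2(\rho_0)$-orthogonal projector $\mathbb Q$ onto gradients is bounded for each $\|\cdot\|_k$, $k\ge1$. So is the projector $\Pi$ onto the closure of $\mathcal T$. Indeed $1-\Pi=(1-\Pi')\mathbb Q$, where $\Pi'$ projects onto the finite dimensional space $\mathbb Q\mathfrak g$ of smooth fields.

We claim that, for $Y\in\mathcal T_0$ and $u\in\mathcal T$,
\begin{equation}\label{gain}
\|(1-\Pi)(Y\cdot\na u)\|_k\le C_k\big(\|Y\|_1\|u\|_k+\|Y\|_k\|u\|_1\big).
\end{equation}
This is clear for $u\in\mathfrak m$, so let $u=U\in\mathcal T_0$. The most singular term of $\dv(\rho_0U)$ must vanish, so $U$ is tangent to $\Gamma$. Thus $b_U=U\cdot\na d/d$ satisfies $\|b_U\|_{k-1}\le C\|U\|_k$, and
\begin{equation}\label{bU}
\dv U+(1-s)b_U=-U\cdot\na\log r_0.
\end{equation}
Set $F=-\na^2d(Y,U)\na d$ and $H=Y\cdot\na U-F$. Near $\Gamma$ we have $H\cdot\na d=d\,(b_Yb_U+Y\cdot\na b_U)$. Hence $H$ is tangent to $\Gamma$, and $\int H\cdot\na\phi\ud\rho_0=\int h\phi\ud\rho_0$ with
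\[
-h=\dv H+H\cdot\na\log r_0+(1-s)H\cdot\na d/d.
\]
The second order terms in this expression are $Y\cdot\na(\dv U+(1-s)b_U)$, which is of first order by \eqref{bU}. So $h$ is bilinear in $(Y,\na Y,b_Y)$ and $(U,\na U,b_U)$ with smooth coefficients, and \eqref{gain} follows from \eqref{schauder}.

We now iterate. Given a curve $u'=U'+K'$ in $\mathcal T$, integrate $K'$ to obtain $g'$, and set $F'=\lambda((g')^{-1}_*u_{ext}-u')-u'\cdot\na K'$. Solve
\[
\pa_tu+U'\cdot\na u=(1-\Pi)(U'\cdot\na\Pi u)+\Pi F',\qquad u(0)=u^{\rm init}.
\]
By \eqref{gain}, this is a transport equation along a tangent field, perturbed by an operator that is bounded in each H\"older space. The field $z=(1-\Pi)u$ solves $\pa_tz+(1-\Pi)(U'\cdot\na z)=0$. Its $L^2(\rho_0)$ norm is constant, so $z=0$ and $u(t)\in\mathcal T$. Moreover,
\[
\|u(t)\|_k\le\|u^{\rm init}\|_k+C_k\int_0^t\big(1+\|u\|_1+\|u'\|_1\big)\big(1+\|u\|_k+\|u'\|_k\big).
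\]
The case $k=1$ bounds the iterates on some interval $[0,T]$. Gr\"onwall's lemma then bounds all their higher norms on the same interval.

Since $\pa_tu+\Pi(U'\cdot\na u)=\Pi F'$, the differences of successive iterates satisfy $\|\delta u(t)\|_{L^2(\rho_0)}\le C\int_0^t\|\delta u'\|_{L^2(\rho_0)}$. The iterates therefore converge to a solution of \eqref{body}, and the same estimate gives uniqueness. Smoothness in time follows from the equation. \qed

\section{Minimizers of the Interaction Energy}\label{S4}
Fix $R$ with $\overline{\Omega_0}\subset B_R$, and set $B=B_{R+2}$. If we cut off $aE_s$ smoothly outside $2B$, its Fourier transform is continuous and equivalent to $a(0)|\xi|^{-2s}$ at infinity. So there is an even Schwartz function $\varphi$ such that $W_r=aE_s+\varphi$ satisfies
\begin{equation}\label{coer}
C^{-1}\|\mu\|^2_{H^{-s}}\le\langle W_r*\mu,\mu\rangle\le C\|\mu\|^2_{H^{-s}}\qquad\text{if }\operatorname{supp}\mu\subset\overline B,\quad\langle\mu,1\rangle=0.
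\end{equation}
When $a\equiv1$, \eqref{coer} holds with $\varphi=0$ because $p<2$, and we make this choice. The remainder $w=W-W_r$ is smooth.

\subsection{A Class of Integral Operators}
Let $k=(k_1,k_2,k_3)$, where $k_1,k_3$ are smooth on $\overline B\times\overline B$, and $k_2$ is smooth on $\overline B\times\overline B\times\mathbb S^{N-1}$ and even in its last variable. We denote by $A_k$ the operator with kernel
\[
k_1(x,y)E_s(x-y)+|x-y|^pk_2(x,y,e)+k_3(x,y),\qquad e=\frac{x-y}{|x-y|}.
\]
For a smooth map $S$, write $S(x)-S(y)=M_S(x-y)$ with $M_S=\int_0^1DS(y+t(x-y))\ud t$. This identity shows that the class is stable under two operations.

First, for $S$ close to the identity,
\[
E_s(S(x)-S(y))=E_s(x-y)+|x-y|^p\big(E_s(M_Se)-E_s(e)\big).
\]
So $W_r(S(x)-S(y))$ is the kernel associated with an explicit triple $k(S)$.

Second, applying $Y(x)\cdot\na_x+Y(y)\cdot\na_y$ to the kernel of $A_k$ gives the kernel associated with a triple $k^Y$. This triple is bilinear in $(k,Y)$ and involves one derivative of each. We have
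\begin{equation}\label{comm}
Y\cdot\na A_k\tau=A_k\dv(Y\tau)+A_{k^Y}\tau.
\end{equation}

Expanding $k$ in $y$ around $x$ shows that $A_k$ is a classical pseudodifferential operator of order $-2s$. The term of degree $-2s-j$ in its symbol has parity $(-1)^j$ in $\xi$. In particular $A_k$ maps $H^{-s}$ to $H^s$, and the Zygmund space $C_*^{1-s}$ to $C_*^{1+s}$. By the parity property, $A_k$ satisfies the $(-s)$-transmission condition at $\Gamma$. Its factorization index is $-s$ when its principal symbol is positive, as it is for $k=k(S)$.

To state what this implies, use coordinates $(z,d)$, $z\in\Gamma$, on a collar of $\Gamma$ contained in $B_R$. Let $\beta(d)$ be a cutoff supported in the collar and equal to $1$ near $0$. Let $\mathcal X$ be the space of distributions
\[
\tau=L\gamma+r\,d_+^{1-s},\qquad L\gamma=\beta(d)\gamma(z)\,\pa_d(d_+^{1-s}),\qquad\gamma\in C^\infty(\Gamma),\quad r\in C^\infty(\overline{\Omega_0}).
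\]
The decomposition is unique, and we set $\gamma_0\tau=\gamma$ and $\gamma_1\tau=r|_\Gamma$. This is the space $\mathcal E_{-s}(\overline{\Omega_0})$ of \cite{Gr}. Let $X_t=H^{-s(t)}(\overline{\Omega_0})$, $t\ge-s$, be H\"ormander's transmission spaces. We use the following facts from \cite[Theorem~2 and Section~4]{Gr}:
\begin{itemize}
\item $X_{-s}$ consists of the elements of $H^{-s}(\R^N)$ supported in $\overline{\Omega_0}$, and $\bigcap_tX_t=\mathcal X$. Each $X_t$ is a Banach space stable under multiplication by smooth functions.
\item $A_k$ is bounded from $X_t$ to $H^{t+2s}(\Omega_0)$.
\item If the principal symbol is positive, $\tau\in X_{-s}$ and $A_k\tau\in H^{t+2s}(\Omega_0)$, then $\tau\in X_t$.
\end{itemize}
By the closed graph theorem, each of the operator norms of $A_k$ mentioned above is at most $C\|k\|_{C^l}$ for some finite $l$. For the same reason, $\|L\gamma\|_{X_t}\le C\|\gamma\|_{C^l}$ for some $l=l(t)$, and there is $t_0$ such that $\|\gamma_i\tau\|_{C^0}\le C\|\tau\|_{X_{t_0}}$ for $i=0,1$.

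Let $k=k(S)$, $\phi\in H^{t+2s}(\Omega_0)$ and $m\in\R$. By \eqref{coer} and the Lax--Milgram lemma, there is a unique $\tau\in X_{-s}$ such that
\[
A_k\tau-\phi\ \text{ is constant on }\Omega_0,\qquad\langle\tau,1\rangle=m.
\]
We write $\tau=\Sigma_k(\phi,m)$. By the facts above, $\Sigma_k$ is bounded with values in $X_t$. Since it is obtained by inverting an operator affine in $k$, it depends smoothly on $k$, for every $t$.

\subsection{Equilibrium in a Frozen Field}
Set $\psi_0=w*\rho_0$. Fix a continuous linear extension operator ${\rm Ext}$ from $C^\infty(\overline{\Omega_0})$ to smooth functions supported in a fixed compact subset of $B_R$. From now on, elements of $\mathcal T_0$ are extended in this way.

\begin{proposition}\label{frozen}
Assume (A1)--(A2). There are smooth maps $\psi\mapsto S_\psi$ and $\psi\mapsto r_\psi$, defined near $\psi_0$ in $C^\infty(\overline B)$, with the following properties. The map $S_\psi$ is a diffeomorphism equal to the identity outside $B_R$, the function $r_\psi\in C^\infty(\overline{\Omega_0})$ is positive, $S_{\psi_0}={\rm id}$ and $r_{\psi_0}=r_0$. The measure $\rho_\psi=(S_\psi)_\#(r_\psi d_+^{1-s})$ has mass one, and:
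\begin{itemize}
\item[(i)] For some constant $c_\psi$, the function $\zeta_\psi=W_r*\rho_\psi+\psi-c_\psi$ vanishes on $\operatorname{supp}\rho_\psi$, and $\zeta_\psi\circ S_\psi\ge c\dist(\cdot,\Omega_0)^{1+s}$ on $\overline B$.
\item[(ii)] For $U\in\mathcal T_0$, set $\mathcal L_\psi U=(S_\psi)_*(q_\psi U)$, where $q_\psi=1+{\rm Ext}(r_0/r_\psi-1)$. Then
\[
\dv(\rho_\psi\,\mathcal L_\psi U)=0,\qquad|\mathcal L_\psi U\cdot\na\zeta_\psi|\le C\zeta_\psi\quad\text{on }\overline B,
\]
with $C$ uniform for $(\psi,U)$ in compact sets.
\end{itemize}
\end{proposition}

At $\psi=\psi_0$, part (ii) gives for these fields the inequality assumed in \cite[(H2d)]{GM}.

The proof uses the Nash--Moser theorem with quadratic error \cite[Part~III, Theorem~3.3.1]{Ha}, which we recall. A map between spaces of smooth functions on compact manifolds is \emph{tame} if, locally, its $C^j$ norm is at most $C_j(1+\|\mathbf u\|_{C^{j+l}})$ for all $j$. Here $\mathbf u$ is the argument and $l$ does not depend on $j$. The map is \emph{smooth tame} if it is smooth and all its derivatives are tame. Suppose that $\mathcal F$ is smooth tame, that $\mathcal F(0,\psi_0)=0$, and that
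\[
D_h\mathcal F(h,\psi)\,\mathcal V(h,\psi)\phi=\phi+\mathcal Q(h,\psi)\{\mathcal F(h,\psi),\phi\},
\]
where $\mathcal V$ and $\mathcal Q$ are smooth tame, $\mathcal V$ is linear in $\phi$, and $\mathcal Q$ is bilinear in the bracketed arguments. Then $\mathcal F(h,\psi)=0$ has a smooth solution $h=h(\psi)$ near $\psi_0$, with $h(\psi_0)=0$.

\medskip\noindent{\bf Proof.}
For small $h\in C^\infty(\Gamma)$, let $S_h(z,d)=(z,d+\beta(d)h(z))$, extended by the identity. Set
\[
k=k(S_h),\qquad\tau=\Sigma_k(-\psi\circ S_h,1)\in\mathcal X,\qquad\mathcal F(h,\psi)=\gamma_0\tau,\qquad\mathcal G(h,\psi)=\gamma_1\tau.
\]
Thus $(S_h)_\#\tau$ is the signed equilibrium distribution of the domain $S_h\Omega_0$, and we look for a domain on which its most singular term vanishes. At $(0,\psi_0)$ we have $\tau=\rho_0$, hence $\mathcal F=0$ and $\mathcal G=r_0|_\Gamma>0$.

\smallskip\emph{Step 1: linearization.}
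Consider a variation $\dot h$, and set $Y=(DS_h)^{-1}\dot S$. Near $\Gamma$ we have $Y=\dot h(z)\na d$. The variations of $A_k$ and $\psi\circ S_h$ are $A_{k^Y}$ and $Y\cdot\na(\psi\circ S_h)$. In $\Omega_0$, the latter equals $-Y\cdot\na A_k\tau$. Hence
\[
\dot\tau=\Sigma_k\big(Y\cdot\na A_k\tau-A_{k^Y}\tau,\,0\big).
\]
Write $\tau=L\mathcal F+\tau'$ with $\tau'=rd_+^{1-s}$. The distribution $\dv(Y\tau')$ belongs to $\mathcal X$ and has mass zero. By \eqref{comm}, it is exactly the contribution of $\tau'$ to $\dot\tau$. Since $\gamma_0\dv(Y\tau')=\mathcal G\dot h$, we obtain
\begin{equation}\label{had}
D_h\mathcal F\,\dot h=\mathcal G\,\dot h+\mathcal Q_0\{\mathcal F,\dot h\},\qquad
\mathcal Q_0\{\gamma,\dot h\}=\gamma_0\Sigma_k\big(Y\cdot\na A_kL\gamma-A_{k^Y}L\gamma,\,0\big).
\end{equation}

\emph{Step 2: tame estimates.}
The maps $\mathcal F,\mathcal G,\mathcal Q_0$ are smooth. Their values are functions on $\Gamma$, so only tangential derivatives have to be estimated.

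Take finitely many vector fields spanning $T\Gamma$. Lift them to the collar independently of $d$, and cut them off outside the support of $\beta$. The resulting fields $Z$ preserve $\mathcal X$ and commute with $L,\gamma_0,\gamma_1$. For $t=t_0$ or $t=t_0+1$, set
\[
|\tau|_j=\sum_{|I|\le j}\|Z^I\tau\|_{X_t},\qquad|\phi|_j=\sum_{|I|\le j}\|Z^I\phi\|_{H^{t+2s}(\Omega_0)}.
\]
We apply \eqref{comm} $j$ times with $Y=Z$, and use $\dv(Z\tau)=Z\tau+(\dv Z)\tau$. For some fixed $l$, this gives
\[
|A_k\tau|_j\le C_j\sum_{i\le j}\|k\|_{C^{l+j-i}}|\tau|_i,\qquad
|\tau|_j\le C_j\Big(|\phi|_j+|m|+\sum_{i<j}\|k\|_{C^{l+j-i}}|\tau|_i\Big)\quad\text{if }\tau=\Sigma_k(\phi,m).
\]
The second inequality uses only the bound on $\Sigma_k$ in the fixed space $X_t$. It therefore holds on a neighborhood that does not depend on $j$.

Recall the interpolation inequality $\|\mathbf u\|_{C^{l+i}}\|\mathbf u\|_{C^{l+j-i}}\le C\|\mathbf u\|_{C^l}\|\mathbf u\|_{C^{l+j}}$. By induction on $j$, it shows that $A_k$ and $\Sigma_k$ preserve bounds of the form $|\cdot|_j\le C_j(1+\|\mathbf u\|_{C^{l+j}})$, where $\mathbf u$ collects all the arguments.

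The quantities $k$, $\psi\circ S_h$, $Y$ and $k^Y$ are smooth tame, since they are built by composition, differentiation and averaging. Moreover $|L\gamma|_j\le C_j\|\gamma\|_{C^{l+j}}$ and $\|\gamma_i\tau\|_{C^j}\le C_j|\tau|_j$. It follows that $\mathcal F,\mathcal G,\mathcal Q_0$ are tame. Here we use $t=t_0+1$ for the term $A_kL\gamma$, which is differentiated once, and $t=t_0$ elsewhere.

Finally, $D_k\Sigma_k(\phi,m)\dot k=-\Sigma_k(A_{\dot k}\Sigma_k(\phi,m),0)$. All derivatives are therefore built from the same operations, and they are tame too.

\smallskip\emph{Step 3: the equilibrium measure.}
By \eqref{had}, the Nash--Moser theorem applies with $\mathcal V\phi=\phi/\mathcal G$. Set $S_\psi=S_{h(\psi)}$. Then $\tau=r_\psi d_+^{1-s}$, where $r_\psi$ depends smoothly on $\psi$ and is positive for $\psi$ near $\psi_0$.

\smallskip\emph{Step 4: the potential.}
If $\phi\in C_*^{1+s}(\overline B)$ vanishes in $\Omega_0$, then
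\begin{equation}\label{zyg}
|\phi(x)|\le C\|\phi\|_{C_*^{1+s}}\dist(x,\Omega_0)^{1+s}.
\end{equation}
Indeed, for $x$ outside $\Omega_0$ and near $\Gamma$, take the fourth order difference of $\phi$ at $x$ along the inward normal, with step $2\dist(x,\Omega_0)$. It equals $\phi(x)$, because the other four points lie in $\Omega_0$.

The function $\widetilde\zeta_\psi=\zeta_\psi\circ S_\psi=A_k\tau+\psi\circ S_\psi-c_\psi$ vanishes in $\Omega_0$. It depends continuously on $\psi$ in $C_*^{1+s}$, since $d_+^{1-s}\in C_*^{1-s}$. Also $\widetilde\zeta_{\psi_0}=\Phi_0-\E_0$. So (A2) and \eqref{zyg}, applied to $\widetilde\zeta_\psi-\widetilde\zeta_{\psi_0}$, give (i).

For (ii), the field $\widetilde Y=q_\psi U$ satisfies $\dv(\widetilde Y\tau)=\dv(\rho_0U)=0$. By \eqref{comm},
\[
\widetilde Y\cdot\na\widetilde\zeta_\psi=A_{k^{\widetilde Y}}\tau+\widetilde Y\cdot\na(\psi\circ S_\psi).
\]
This function is bounded in $C_*^{1+s}$ and vanishes in $\Omega_0$. By \eqref{zyg} and (i), its modulus is at most $C\widetilde\zeta_\psi$. Pushing forward by $S_\psi$ gives (ii). \qed

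\subsection{Coercivity and Force Inequalities}
Fix $\chi\in C_c^\infty(\R^N;[0,1])$ equal to $1$ on $B_{R+1}$. The frozen field of a probability measure $\nu$ is
\[
\psi[\nu]=w*(\chi\nu),\qquad\text{and}\qquad\|\psi[\nu]-\psi_0\|_{C^j(\overline B)}\le C_j\|\nu-\rho_0\|_*\quad\text{for all }j.
\]
For $\|\nu-\rho_0\|_*\le\delta$ with $\delta$ small, these fields lie in a compact convex subset of the neighborhood given by Proposition~\ref{frozen}. The bounds on $\mathcal L_\psi$ and on its derivative in $\psi$ are therefore uniform in $\nu$. The next estimate is the central point of the paper.

\begin{proposition}\label{force}
Assume (A1)--(A3). There is $\delta>0$ such that, for every probability measure $\nu$ of finite energy with $\|\nu-\rho_0\|_*\le\delta$,
\[
\big|\I[\mathcal L_{\psi[\nu]}U,\nu]\big|\le C\big(\E[\nu]-\E_0\big).
\]
The constant is uniform for $U$ in bounded subsets of $\mathcal T_0$.
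\end{proposition}

\noindent{\bf Proof.}
Write $\psi=\psi[\nu]$ and $Y=\mathcal L_\psi U$.

\smallskip\emph{Step 1: the distant mass.}
Write $\nu=(1-m)\nu'+\nu''$, where $\nu''$ is the restriction of $\nu$ to $\{|y|\ge R+1\}$ and $m\le\delta$ is its mass. Let $|y|\ge R+1$. By (A1), the function $\log(1+W(\cdot-y))$ is Lipschitz on $B_R$, uniformly in $y$. Hence $\|W(\cdot-y)\|_{C^1(B_R)}\le C(1+\Phi_0(y))$.

Multiply $W(\cdot-y)$ by a cutoff equal to $1$ on $\Omega_0$ and supported in $B_R$. Using $W\ge0$ and then (A2), we obtain for small $\delta$
\[
W*\nu'(y)\ge\Phi_0(y)-C\delta\big(1+\Phi_0(y)\big)\ge\E_0+c\big(1+\Phi_0(y)\big).
\]
Since $\E[\nu'']\ge0$, it follows that
\begin{align}
\E[\nu]-\E_0&\ge(1-m)^2\big(\E[\nu']-\E_0\big)+2(1-m)\int(W*\nu'-\E_0)\ud\nu''-m^2\E_0\nonumber\\
&\ge(1-m)^2\big(\E[\nu']-\E_0\big)+c\int(1+\Phi_0)\ud\nu''.\label{tail}
\end{align}
Both terms on the right are non-negative, the first by (A3). As $Y$ is supported in $B_R$, we also have
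\begin{equation}\label{tail2}
\big|\I[Y,\nu]-(1-m)^2\I[Y,\nu']\big|\le C\int(1+\Phi_0)\ud\nu'',\qquad\eta:=\|w*\nu'-\psi\|_{C^1(\overline B)}\le Cm.
\end{equation}

\emph{Step 2: coercivity around $\rho_\psi$.}
Set
\[
\mu=\nu'-\rho_\psi,\qquad D=\langle W_r*\mu,\mu\rangle+\int\zeta_\psi\ud\nu'.
\]
Measures of finite energy on $\overline B$ belong to $H^{-s}$. By mollification, the double integrals below agree with the corresponding duality pairings. On $\overline B$ we have
\begin{equation}\label{pot}
W*\nu'=W_r*\mu+\zeta_\psi+c_\psi+(w*\nu'-\psi),
\end{equation}
so that $\int W*\nu'\ud\mu\ge D-2\eta$. Since $w$ is smooth, \eqref{coer} gives $\E[\mu]\le C_1D$ for some $C_1\ge1$.

Take $t=1/C_1$. Assumption (A3) applies to $\nu'-t\mu=(1-t)\nu'+t\rho_\psi$ and yields
\[
\E_0\le\E[\nu']-2t\int W*\nu'\ud\mu+t^2\E[\mu]\le\E[\nu']-\frac D{C_1}+4\eta.
\]
We have proved that
\begin{equation}\label{descent}
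\|\nu'-\rho_\psi\|^2_{H^{-s}}+\int\zeta_\psi\ud\nu'\le C\big(\E[\nu']-\E_0+\eta\big).
\end{equation}

\emph{Step 3: the force.}
Let $J(x,y)=(Y(x)-Y(y))\cdot\na W_r(x-y)$. Since $\dv(\rho_\psi Y)=0$, identity \eqref{comm} gives $\int J(\cdot,y)\ud\rho_\psi(y)=Y\cdot\na W_r*\rho_\psi$. This continuous function has zero mean for $\rho_\psi$. Expanding $\nu'=\rho_\psi+\mu$, we find
\begin{equation}\label{split}
\I[Y,\nu']=\frac12\iint J\ud\mu\ud\mu+\int Y\cdot\na\zeta_\psi\ud\nu'+O(\eta).
\end{equation}
The operator with kernel $J$ is of the form $A_k$, so the first term is $O(\|\mu\|^2_{H^{-s}})$. The second is $O(\int\zeta_\psi\ud\nu')$ by Proposition~\ref{frozen}(ii). We conclude with \eqref{descent}, \eqref{tail} and \eqref{tail2}. \qed

\begin{proposition}\label{forcen}
Assume in addition that $s\le1$ and $a\equiv1$. There is $C_0$ such that the following holds for large $n$. Let $\nu$ be the empirical measure of $n$ distinct points, with $\|\nu-\rho_0\|_*\le\delta$ and $\E[\nu]\le\E_0+1$. Then
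\[
e:=\E[\nu]-\E_0+C_0\delta_n\ge\delta_n,\qquad\big|\I[\mathcal L_{\psi[\nu]}U,\nu]\big|\le Ce.
\]
\end{proposition}

\noindent{\bf Proof.}
Step 1 and identity \eqref{split} hold with the diagonal removed, and $\nu'$ is the empirical measure of at least $n/2$ points. Set $F=\iint_{x\ne y}E_s(x-y)\ud\mu\ud\mu$. The densities $\rho_\psi$ are uniformly bounded, so the commutator estimate \cite[Theorem~1.1]{RS1} gives
\[
F\ge-C\delta_n,\qquad\Big|\iint_{x\ne y}J\ud\mu\ud\mu\Big|\le C\|\na Y\|_{L^\infty}(F+C\delta_n).
\]
It remains to replace Step 2, which we do by smearing the particles.

Let $\ell=n^{-1/N}$, and let $\sigma$ be the $s$-harmonic measure of $B_\ell$ seen from its center. It is uniform on $\pa B_\ell$ if $s=1$. If $s<1$, it has density $c\ell^{2s}(|x|^2-\ell^2)^{-s}|x|^{-N}$ on $\{|x|>\ell\}$. We have $E_s*\sigma\le E_s$ (see \cite[Chapter~I]{La}), so its Riesz energy is at most the value of $E_s$ on $\pa B_\ell$.

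Let $\sigma'$ be the normalized restriction of $\sigma$ to $B_1$. Then $\sigma'\le(1+C\ell^{2s})\sigma$ and $\int|x|^2\ud\sigma'\le C\ell^{2s}$. Note that $\sigma'=\sigma$ if $s=1$, while $E_s>0$ if $s<1$. Hence $\widetilde\nu=\nu'*\sigma'$, which is supported in $\overline B$, satisfies
\begin{equation}\label{smear}
\E[\widetilde\nu]\le\E[\nu']+C\delta_n,\qquad\Big|\int\phi\ud(\widetilde\nu-\nu')\Big|\le C\delta_n\|\phi\|_{C^2},\qquad\|\widetilde\nu-\nu'\|_*\le C\ell^s.
\end{equation}
By (A3), $\E[\widetilde\nu]\ge\E_0$. For $C_0$ large, \eqref{tail} then gives $e\ge\delta_n$. It also shows that $\int(1+\Phi_0)\ud\nu''$ and $\E[\nu']-\E_0$ are at most $Ce$.

Step 2 applies to $\widetilde\nu$ and the same $\psi$, with $\eta\le Ce$. It gives $\|\widetilde\nu-\rho_\psi\|^2_{H^{-s}}\le Ce$, and therefore $|\langle w*\mu,\mu\rangle|\le Ce$ by \eqref{smear}. Finally, expanding the energy around $\rho_\psi$,
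\[
F+2\int\zeta_\psi\ud\nu'=\E[\nu']-\E[\rho_\psi]+\langle w*\mu,\mu\rangle-2\int(w*\nu'-\psi)\ud\mu\le Ce,
\]
because $\E[\rho_\psi]\ge\E_0$. All the terms of \eqref{split} are thus $O(e)$. \qed

\medskip
In particular, independent samples of $f(0)$ are well prepared for Theorem~\ref{th2}, in probability. Indeed, their mean energy is $(1-1/n)\E_0$, and $\E\ge\E_0-C_0\delta_n$ outside an exponentially small event. So $|\E-\E_0|$ has mean $O(\delta_n)$.

\section{Convergence: Proof of Theorems \ref{th1} and \ref{th2}}\label{S5}
We write the proof for \eqref{VP}. For \eqref{Newton}, replace $\E-\E_0$ by $\E-\E_0+C_0\delta_n$ throughout, and use Proposition~\ref{forcen} in place of Proposition~\ref{force}. Constants may depend on the limit solution and on $T$, but not on $\eps$ or $n$.

\subsection{Position and Shape of the Flock}
We fix the position of the flock by orthogonality conditions, as is customary in the stability theory of solitary waves. Let $(K_i)$ be a basis of $\mathfrak m$. The distributions $\dv(\rho_0K_i)$ are linearly independent, so there are $\phi_j\in C_c^\infty(B_R)$ with $\int K_i\cdot\na\phi_j\ud\rho_0=\delta_{ij}$.

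Fix $\delta'$ much smaller than $\delta$. Let $[0,T_\eps]\subset[0,T]$ be the maximal interval on which $\|\rho_\eps(t)-\rho(t)\|_*\le\delta'$. On this interval, the implicit function theorem gives a unique small $\theta(t)\in\mathfrak m$ such that
\begin{equation}\label{orth}
\int\phi_j\ud\nu(t)=\int\phi_j\ud\rho_0\ \text{ for all }j,\qquad\text{where}\quad\nu=(g_\eps^{-1})_\#\rho_\eps,\quad g_\eps=g\,e^{\theta}.
\end{equation}
By the continuity equation, $\theta$ is $C^1$. Setting $\alpha(t)=\|\nu(t)-\rho_0\|_*$, we have $|\theta|+\alpha\le C\|\rho_\eps-\rho\|_*\le\delta$.

\begin{lemma}\label{shape}
On $[0,T_\eps]$ the second moments of $f_\eps$ are uniformly bounded, and $\alpha_\eps:=\sup_{[0,T_\eps]}\alpha\to0$.
\end{lemma}

\noindent{\bf Proof.}
On this interval $\E[\rho_\eps]-\E_0\ge0$. Hence \eqref{energy} bounds the kinetic energy and gives $\E[\nu]-\E_0\le C\eps$. The continuity equation then bounds the second moment in $x$.

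Take $\eps\to0$ and arbitrary times in $[0,T_\eps]$. Along a subsequence, $\nu$ converges narrowly to a probability measure $\nu_\infty$. By lower semicontinuity, $\E[\nu_\infty]\le\E_0$. For particles this follows by replacing $W$ with $\min\{W,M\}$, for which the diagonal contributes $M/n$, and letting $M\to\infty$ at the end.

By (A3), $\nu_\infty$ lies in the orbit of $\rho_0$. The action of $G$ is proper, so for small $\delta$ we can write $\nu_\infty=(e^{\theta'})_\#\rho_0$ with $\theta'\in\mathfrak m$ small. Then \eqref{orth} forces $\theta'=0$. \qed

\medskip
We have no rate for $\alpha_\eps$. This does no harm, because $\alpha_\eps$ is never divided by $\eps$ below.

\subsection{Modulated Energy Inequality}
Let $K,U,\overline P$ be as in \eqref{body}, with $U$ and $\overline P$ extended by ${\rm Ext}$. This extends $u=K+U$ and $\V=g_*u$ to Lipschitz fields on $\R^N$. The equation in \eqref{body} then holds on $\R^N$ up to an error $O(\dist(y,\Omega_0))$. Our test field is
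\[
\V_\eps=(g_\eps)_*u_\eps,\qquad u_\eps=K+U_\eps,\qquad U_\eps(t)=\mathcal L_{\psi[\nu(t)]}U(t).
\]
Let $O_\eps$ be the linear part of $g_\eps$. We use the variables $y=g_\eps^{-1}(x)$ and $\xi=O_\eps^{-1}(v-\V_\eps)$, and define
\[
\mathscr H=\frac12\iint|\xi|^2\ud f_\eps+\frac{\E[\rho_\eps]-\E_0}{2\eps}+|\theta|^2+\mathscr M,\qquad\mathscr M=\int(|y|-R)_+^2\ud\nu.
\]

\begin{proposition}\label{gron}
For $t\le T_\eps$, we have $\mathscr H(t)\le\mathscr H(0)+C\alpha_\eps+C\int_0^t\mathscr H$.
\end{proposition}

\noindent{\bf Proof.}
Set $\Lambda=\mathscr H^{1/2}+\alpha$. It is bounded, by the proof of Lemma~\ref{shape}.

\smallskip\emph{Step 1: the parameters move slowly.}
Write $g_\eps^{-1}\dot g_\eps=K+\kappa$. Then $\kappa\in\mathfrak g$ and $\kappa=\dot\theta+O(|\theta|(1+|\dot\theta|))$. The continuity equation becomes
\begin{equation}\label{cont}
\frac{\ud}{\ud t}\int\phi\ud\nu=\iint\big[\pa_t\phi+(\xi+U_\eps-\kappa)\cdot\na\phi\big](t,y)\ud f_\eps.
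\end{equation}
By Proposition~\ref{frozen}, $\|U_\eps-U\|_{C^1}\le C\alpha$. Since $\dv(\rho_0U)=0$, it follows that
\[
\Big|\int U_\eps\cdot\na\phi\ud\nu\Big|\le C\alpha\|\phi\|_{C^2}.
\]
Take $\phi=\phi_j$ in \eqref{cont}. By \eqref{orth}, we get $\int\kappa\cdot\na\phi_j\ud\nu=O(\Lambda)$. By the choice of the $\phi_j$ and the smallness of $|\theta|+\alpha$, this gives
\begin{equation}\label{slow}
|\dot\theta|+|\kappa|\le C\Lambda.
\end{equation}
Next, take for $\phi$ the $x$-derivatives of $\chi(y)w(x-y)$. We obtain $\|\pa_t\psi[\nu]\|_{C^j(\overline B)}\le C_j\Lambda$ for all $j$. The operator $\mathcal L_\psi$ is smooth in $\psi$ and equals the identity at $\psi_0$. Therefore
\begin{equation}\label{slow2}
\|U_\eps-U\|_{C^1}+\|\pa_t(U_\eps-U)\|_{C^0}\le C\Lambda.
\end{equation}
Finally, take $\phi=(|y|-R)_+^2$, whose gradient vanishes on the support of $U_\eps$. Together with \eqref{slow}, this gives
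\begin{equation}\label{slow3}
\frac{\ud}{\ud t}\big(|\theta|^2+\mathscr M\big)\le C\Lambda^2.
\end{equation}

\emph{Step 2: the singular term.}
We apply \eqref{rel} with $Y=\V_\eps$. The functional $\I$ is invariant under $G$ and vanishes on $\mathfrak g$. So Proposition~\ref{force} gives
\[
\frac1\eps\big|\I[\V_\eps,\rho_\eps]\big|=\frac1\eps\big|\I[U_\eps,\nu]\big|\le C\mathscr H.
\]

\emph{Step 3: the acceleration.}
By the chain rule,
\[
O_\eps^{-1}\big[(\pa_t+v\cdot\na_x)\V_\eps+\lambda(v-u_{ext})\big]
=\pa_tu_\eps+(\xi+U_\eps-\kappa)\cdot\na u_\eps+u_\eps\cdot\na(K+\kappa)+\lambda\big(\xi+u_\eps-(g_\eps^{-1})_*u_{ext}\big).
\]
By \eqref{body}, \eqref{slow} and \eqref{slow2}, the right hand side equals
\[
-\na\overline P(t,y)+O\big(|\xi|+\dist(y,\Omega_0)+\Lambda(1+|y|)\big).
\]
Moreover, $\int\dist(y,\Omega_0)^2\ud\nu\le C(\alpha+\mathscr M)$. The last term of \eqref{rel}, with its sign, is therefore at most $\iint\xi\cdot\na\overline P\ud f_\eps+C(\mathscr H+\alpha)$.

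\smallskip\emph{Step 4: the pressure.}
We have $\int(U-\kappa)\cdot\na\overline P\ud\rho_0=0$, since $U-\kappa\in\mathcal T$. This is where the force and torque conditions of \eqref{lim} are used. Hence \eqref{cont} with $\phi=\overline P$ gives
\[
\iint\xi\cdot\na\overline P\ud f_\eps=\frac{\ud}{\ud t}\int\overline P\ud(\nu-\rho_0)+O(\alpha).
\]
The time integral of this expression is $O(\alpha_\eps)$. Adding \eqref{slow3} completes the proof. \qed

\medskip\noindent{\bf Proof of Theorems \ref{th1} and \ref{th2}.}
We have $|\V_\eps-\V|\le C(|\theta|+\alpha)(1+|x|)$. The assumption $\mathscr D_\eps(0)\to0$ therefore implies $\mathscr H(0)\to0$. Lemma~\ref{shape}, Proposition~\ref{gron} and Gr\"onwall's lemma give $\sup_{[0,T_\eps]}\mathscr H\to0$.

Projecting $\nu$ onto $\overline{B_R}$ shows that $\mathcal W_2(\nu,\rho_0)^2\le C(\mathscr M+\alpha)$. As $\V$ is Lipschitz,
\[
\mathcal W_2(f_\eps,f)^2\le C\iint|v-\V|^2\ud f_\eps+C\,\mathcal W_2(\rho_\eps,\rho)^2\le C(\mathscr H+\alpha).
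\]
Thus $\sup_{[0,T_\eps]}\mathscr D_\eps\to0$. In particular $\|\rho_\eps-\rho\|_*<\delta'$ at time $T_\eps$ when $\eps$ is small, and so $T_\eps=T$. \qed

\appendix
\section{Examples: Proof of Proposition \ref{ex}}
For kernels that tend to $+\infty$ at infinity, global minimizers exist \cite{SST}. Their potential satisfies $\Phi_0\le\E_0$ on the support and $\Phi_0\ge\E_0$ almost everywhere \cite{BCLR}. In particular the support is compact.

We will use the following uniqueness property. Let $\nu$ and $\nu_1$ be probability measures of finite energy on a ball, with $\nu_1$ absolutely continuous. Suppose that $E_s*\nu+\psi$ is at most some constant on $\operatorname{supp}\nu$, and at least that constant almost everywhere. Suppose also that $E_s*\nu_1+\psi$ equals its minimum on $\operatorname{supp}\nu_1$. Integrating both potentials against $\mu=\nu-\nu_1$ gives $\langle E_s*\mu,\mu\rangle\le0$, so $\nu=\nu_1$.

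\subsection{Newtonian Repulsion}
By uniqueness, the centered minimizer $\rho_0$ is radial. The field $\psi=w*\rho_0$ is smooth and radial, with $\Delta\psi>0$. Let $M(r)=\int_{B_r}\Delta\psi$. For large $r$ we have $\pa_r\Phi_0=(M(r)-1)/|\pa B_r|$, and $\Phi_0\to\infty$. So $M(R_0)=1$ for some $R_0$.

Set $\nu_1=\Delta\psi\,\mathbf 1_{B_{R_0}}$. The function $E_1*\nu_1+\psi$ is constant in $B_{R_0}$, and its radial derivative outside is $(M(r)-1)/|\pa B_r|$. Hence $\rho_0=\nu_1$, and (A2) holds.

For $w=|x|^4$, uniqueness follows from strict convexity. Indeed, if $\mu$ has zero mass and zero first moment, then $\langle w*\mu,\mu\rangle=2(\int|x|^2\ud\mu)^2+4|\int x\otimes x\ud\mu|^2\ge0$. \qed

\subsection{A Non-Radial Minimizer}
We construct a flock made of $N+1$ droplets near the vertices of a regular simplex. Atomic minimizers of this shape are known for mildly repulsive kernels \cite{LM}.

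Let $W_*=E_s+|x|^2+A$, with $A$ large, and let $\E_*$ be the associated energy. Its centered minimizer is $\rho_*=c(R_*^2-|x|^2)_+^{1-s}$; see \cite{FM} and the references there. The minimum is $e_*=A+O(1)$.

We first check that $\rho_*$ satisfies (A2). Let $\Phi_*=W_**\rho_*$. Outside the ball, $\Delta\Phi_*=2N+\Delta E_s*\rho_*$ is positive, and it is at least $c(|x|-R_*)^{s-1}$ near the boundary. For $s\le1$ this follows from $\Delta E_s=c_s(2-2s)|x|^{p-2}$ for $x\neq0$. For $s>1$, the function $\Delta\Phi_*=2N-E_{s-1}*\rho_*$ is continuous, vanishes in the ball, is $(s-1)$-harmonic outside and tends to $2N$ at infinity. The bound then follows from the fractional Hopf lemma. Integrating twice in $|x|$ gives (A2).

Let $\omega:\R\to[0,1]$ be smooth, equal to $0$ below $1/3$ and to $1$ above $2/3$. Set
\[
W(x)=\big(1-\omega(|x|/\ell)\big)W_*(x)+\omega(|x|/\ell)\,\kappa\,(|x|-\ell)^2 .
\]
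This kernel satisfies (A1). We choose $A$ large, then $\kappa\le A^{-2}$ small, and finally $\ell$ large. The constants $c,C,R_1$ below do not depend on these parameters. Let $z_0,\dots,z_N$ be the vertices of a regular simplex with unit edges. Placing $\rho_*/(N+1)$ at each point $\ell z_i$ gives
\begin{equation}\label{upper}
\E_0\le\frac{e_*}{N+1}+C\kappa.
\end{equation}

\emph{Step 1: localization.}
We have $W(\ell x)\ge\kappa\ell^2\dist(|x|,\{0,1\})^2$. Translate the minimizers so that their supports contain $0$, rescale them by $\ell$, and let $\ell\to\infty$. They are tight, since $\Phi_0(0)\le\E_0$. Any limit is carried by $k\le N+1$ points at mutual distance $1$.

A cluster of mass $m$ has energy at least $e_*m^2$, so the total energy is at least $e_*/k-o(1)$. Thus \eqref{upper} forces $k=N+1$. No point is at distance $1$ from all the vertices. Hence the set $\{\Phi_0\le\E_0+1\}$, which contains the support, lies within $o(\ell)$ of the vertices of a simplex of side $\ell$.

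Every minimizer can therefore be written $\sum_i\nu_i(\cdot-x_i)$, with $\nu_i$ centered and of mass $m_i$, and its energy is
\begin{equation}\label{blobs}
\sum_i\E_*[\nu_i]+\kappa\sum_{i\ne j}\iint\big(|x_i-x_j+x-y|-\ell\big)^2\ud\nu_i(x)\ud\nu_j(y).
\end{equation}
Comparing with \eqref{upper}, we find that $|m_i-\frac1{N+1}|\le C\sqrt\kappa$ and that the double integrals are at most $C$. If $x_i+x$ lies in the part of $\{\Phi_0\le\E_0+1\}$ near $x_i$, then $m_i(A-C+|x|^2/2)\le\E_0+1$. This gives $|x|\le R_1$, where we take $R_1>R_*$. It follows that $\big||x_i-x_j|-\ell\big|\le C$.

After the rigid motion that best fits $(x_i)$ to $(\ell z_i)$, we have $x_i=\ell z_i+b_i$. Here $|b|=o(\ell)$, and $b$ is orthogonal to the infinitesimal rigid motions of $(z_i)$. On this subspace, the infinitesimal rigidity of the simplex reads
\begin{equation}\label{rigid}
\sum_{i\ne j}\big((z_i-z_j)\cdot(b_i-b_j)\big)^2\ge c|b|^2.
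\end{equation}
Since $|x_i-x_j|-\ell=(z_i-z_j)\cdot(b_i-b_j)+O(|b|^2/\ell)$, we get $|b|\le C$.

\smallskip\emph{Step 2: uniqueness.}
Consider \eqref{blobs} on the convex set of pairs $(b,\nu)$, where $b$ is as above and the $\nu_i\ge0$ are centered, of finite energy, supported in $\overline{B_{R_1}}$, and of total mass one. Let $(\dot b,\dot\nu)$ be the direction of a segment in this set. Write $\dot\nu_i=\dot m_i\rho_*+\mu_i$, where $\mu_i$ has zero mass and zero first moment. For $A$ large,
\[
\E_*[\dot\nu_i]=e_*\dot m_i^2+2\dot m_i\int(\Phi_*-e_*)\ud\mu_i+\langle E_s*\mu_i,\mu_i\rangle\ge c\|\dot\nu_i\|^2_{H^{-s}}.
\]
At bounded distance from $\ell(z_i-z_j)$, the function $(|x|-\ell)^2$ is bounded in $C^\infty$. Its Hessian there is $2(z_i-z_j)^{\otimes2}+O(1/\ell)$. By \eqref{rigid}, the second derivative of \eqref{blobs} along the segment is at least
\[
(c-C\kappa)\|\dot\nu\|^2_{H^{-s}}+c\kappa|\dot b|^2-C\kappa|\dot b|\,\|\dot\nu\|_{H^{-s}}.
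\]
This is positive for small $\kappa$. The minimizer is thus unique up to rigid motions, which gives (A3).

\smallskip\emph{Step 3: regularity.}
On a fixed ball containing $\overline{B_{R_1}}$, we have $\Phi_0(x_i+\cdot)/m_i=E_s*(\nu_i/m_i)+\psi_i$, where $\psi_i=|x|^2+\text{const}+O(\kappa)$ in $C^\infty$. Apply Proposition~\ref{frozen} to $W_*$ and $\rho_*$. The uniqueness property stated above gives $\nu_i/m_i=\rho_{\psi_i}$. Outside these balls $\Phi_0>\E_0+1$. Hence (A2) holds. The support consists of $N+1$ separate droplets, so the minimizer is not radial. \qed

\subsection{A Rough Kernel for Which the Convergence Fails}
In this example the flow turns a density ripple of negligible energy into a direction in which it is costly, much as in the Orr mechanism.

The centered minimizer for $E_1+|x|^2/4\pi$ is $\rho_0=\pi^{-1}\mathbf 1_{B_1}$. Let $k_n$ be positive zeros of the Bessel function $J_1$ with $k_{n+1}\ge2k_n$, so that $\widehat\rho_0(k_ne_1)=0$. Set
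\[
\eps_n=nk_n^{-2},\qquad w(x)=\sum_{m\ge1}\eps_m\cos(k_mx_1).
\]
Then $w\in C^{1,\alpha}$ for all $\alpha<1$, and $w*\rho_0=0$. Adding $w$ increases the energy by $\sum_m\eps_m|\widehat\rho(k_me_1)|^2$. The minimizer and its potential are unchanged, so (A2)--(A3) hold. The pair $\V=x^\perp$, $P=|x|^2/2$ is a steady solution of \eqref{lim}.

Choose a non-zero radial function $b\in C_c^\infty(B_1)$ with $0\le b\le1/\pi$, such that $\widehat b$ vanishes on some circle $|\xi|=\tau$. A multiple of a mollified indicator function of a disc will do. Let $e(t)$ be the unit vector of angle $t-t_n$, where $t_n\sim\tau/k_n$ is defined by $k_n|e(0)-e_1|=\tau$. The function $\phi_n=\sin(k_ne(t)\cdot x)$ solves $\pa_t\phi_n+x^\perp\cdot\na\phi_n=0$.

Take $\eps=\eps_n$. As initial datum, take the density $\rho_0+b\,\phi_n(0,\cdot)$, with velocities smoothly distributed within $1/n$ of $x^\perp$. The Fourier transform of this density at $k_me_1$ is $O(k_n^{-2})$, uniformly in $m$. Also $\|b\phi_n(0,\cdot)\|^2_{\dot H^{-1}}=O(k_n^{-2})$. The excess energy is therefore $O(k_n^{-2})=o(\eps_n)$, and $\mathscr D_{\eps_n}(0)\to0$.

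Consider any corresponding weak solutions that satisfy \eqref{energy}; see \cite[Section~5.1]{GM}. Suppose that $\sup_{[0,T]}\mathscr D_{\eps_n}\to0$. Then $\iint|v-x^\perp|\ud f_{\eps_n}\to0$ uniformly in time, and the continuity equation gives
\[
\int\sin(k_nx_1)\ud\rho_{\eps_n}(t_n)=\int\phi_n(0,\cdot)\ud\rho_{\eps_n}(0)+o(k_nt_n)\longrightarrow\frac12\int b>0.
\]
But the square of the left hand side is at most $(\E[\rho_{\eps_n}(t_n)]-\E_0)/\eps_n\le\mathscr D_{\eps_n}(t_n)$. This is a contradiction. \qed

\medskip
This example rules out the uniform convergence asserted in Theorem~\ref{th1}. It does not identify the weak limit at a fixed positive time.

\begin{thebibliography}{99}\small
\bibitem{AFV} A. Audrito, G. Fioravanti, S. Vita. Higher order Schauder estimates for degenerate or singular parabolic equations. arXiv:2403.08575.
\bibitem{BCLR} D. Balagu\'e, J. A. Carrillo, T. Laurent, G. Raoul. Dimensionality of local minimizers of the interaction energy. \emph{Arch. Ration. Mech. Anal.} 209, 2013.
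\bibitem{BCGM} J. Barr\'e, D. Chiron, T. Goudon, N. Masmoudi. From Vlasov--Poisson and Vlasov--Poisson--Fokker--Planck systems to incompressible Euler equations: the case with finite charge. \emph{J. \'Ec. polytech. Math.} 2, 2015.
\bibitem{Br} Y. Brenier. Convergence of the Vlasov--Poisson system to the incompressible Euler equations. \emph{Comm. Partial Differential Equations} 25, 2000.
\bibitem{BM} D. Bresch, G. M\'etivier. Global existence and uniqueness for the lake equations with vanishing topography: elliptic estimates for degenerate equations. \emph{Nonlinearity} 19, 2006.
\bibitem{Bu} J. M. Burgos. Strong degenerate constraining in Lagrangian dynamics. arXiv:2104.06549.
\bibitem{CMP} J. A. Carrillo, S. Martin, V. Panferov. A new interaction potential for swarming models. \emph{Phys. D} 260, 2013.
\bibitem{DG} T. D. Drivas, D. Glukhovskiy. Geometry of strong forces in continuum mechanics. arXiv:2607.27165.
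\bibitem{Eb} D. G. Ebin. The motion of slightly compressible fluids viewed as a motion with strong constraining force. \emph{Ann. of Math.} 105, 1977.
\bibitem{FM} R. L. Frank, R. W. Matzke. Minimizers for an aggregation model with attractive-repulsive interaction. \emph{Arch. Ration. Mech. Anal.} 249, 2025.
\bibitem{FuMi} M. Fukushima, H. Mine. A generalized proximal point algorithm for certain non-convex minimization problems. \emph{Internat. J. Systems Sci.} 12, 1981.
\bibitem{GM} T. Goudon, A. Mellet. Constrained hydrodynamic flocking models in the limit of large attraction-repulsion interactions. arXiv preprint, November 2025.
\bibitem{Gr} G. Grubb. Fractional Laplacians on domains, a development of H\"ormander's theory of $\mu$-transmission pseudodifferential operators. \emph{Adv. Math.} 268, 2015.
\bibitem{Ha} R. S. Hamilton. The inverse function theorem of Nash and Moser. \emph{Bull. Amer. Math. Soc.} 7, 1982.
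\bibitem{HKI} D. Han-Kwan, M. Iacobelli. From Newton's second law to Euler's equations of perfect fluids. \emph{Proc. Amer. Math. Soc.} 149, 2021.
\bibitem{La} N. S. Landkof. \emph{Foundations of Modern Potential Theory}. Springer, 1972.
\bibitem{LM} T. Lim, R. J. McCann. Isodiametry, variance, and regular simplices from particle interactions. \emph{Arch. Ration. Mech. Anal.} 241, 2021.
\bibitem{RS1} M. Rosenzweig, S. Serfaty. Sharp commutator estimates of all order for Coulomb and Riesz modulated energies. arXiv:2407.15650.
\bibitem{RS2} M. Rosenzweig, S. Serfaty. The Lake equation as a supercritical mean-field limit. arXiv:2408.14642.
\bibitem{RU} H. Rubin, P. Ungar. Motion under a strong constraining force. \emph{Comm. Pure Appl. Math.} 10, 1957.
\bibitem{Sc} D. G. Schaeffer. A stability theorem for the obstacle problem. \emph{Adv. Math.} 17, 1975.
\bibitem{Se} S. Serfaty. Mean field limit for Coulomb-type flows (with an appendix with M. Duerinckx). \emph{Duke Math. J.} 169, 2020.
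\bibitem{SS} S. Serfaty, J. Serra. Quantitative stability of the free boundary in the obstacle problem. \emph{Anal. PDE} 11, 2018.
\bibitem{SST} R. Simione, D. Slep\v cev, I. Topaloglu. Existence of ground states of nonlocal-interaction energies. \emph{J. Stat. Phys.} 159, 2015.
\bibitem{Te} R. Temam. On the Euler equations of incompressible perfect fluids. \emph{J. Funct. Anal.} 20, 1975.
\end{thebibliography}

\end{document}
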